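\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\rK}{\rho_{\mathrm K}}
\newcommand{\rR}{\rho_{\mathrm R}}
\newcommand{\rHS}{\rho_{\mathrm{HS}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\I}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

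\title{A Hale--Silkowski Criterion for Time-Varying Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear functional equations on $\R^d$ whose pointwise or distributed delays are described by a matrix-valued measure, and we ask when stability survives small time-dependent errors on the delays. The Hale--Silkowski condition, which governs constant errors, is known to be insufficient. We give a necessary and sufficient condition, valid for every measure. It is obtained by replacing the phases in the Hale--Silkowski condition with matrix contractions, and it is equivalent to the existence of the simplest quadratic Lyapunov--Krasovskii functional. For finitely many delays it is a linear matrix inequality. When it fails strictly, errors that are arbitrarily small, together with any given number of their derivatives, produce smooth solutions that grow exponentially. We also determine the largest tolerable rate of variation of the delays, and we show that the exact condition in the supremum norm is the existence of a Razumikhin norm.
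\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the robustness of the stability of the equation
\begin{equation}\label{sys}
\Sigma_M\colon\quad x(t)=\int_{-1}^0 dM(\theta)\,x(t+\theta),\qquad x(t)\in\R^d,
\end{equation}
where $M$ is a matrix-valued function of bounded variation. It contains the difference equations
\begin{equation}\label{diff}
x(t)=\sum_{k=1}^N A_k\,x(t-\tau_k).
\end{equation}
Such equations describe the high-frequency behavior of neutral systems \cite{HVL} and, through the method of characteristics, one-dimensional hyperbolic systems \cite{CBN,CN}.

An arbitrarily small change of the delays can destroy the exponential stability of \eqref{diff}. The Hale--Silkowski criterion \cite{Silkowski,AH,HVL} says that this does not happen if and only if $\rHS(M)<1$, where
\begin{equation}\label{HS}
\rHS(M)=\sup_{\xi}\rho\left(\int_{-1}^0 e^{i\xi(\theta)}dM(\theta)\right),
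\end{equation}
$\rho$ is the spectral radius, and $\xi$ ranges over real Borel functions. The same condition is equivalent to stability for all delays, and to stability for one rationally independent family of delays. Formula \eqref{HS} for a general $M$ is due to Chitour, Gon\c{c}alves Netto, and Mazanti \cite{CGM}. They model an error on the delays by replacing $x(t+\theta)$ with $x(t+\varphi(\theta))$. Among systems whose growth is determined by their spectrum, they show that $\rHS(M)<1$ characterizes stability with a uniform rate under such errors.

All these results concern errors that are constant in time. When delays drift, the perturbed system is
\begin{equation}\label{pert}
\Sigma_{M,\varphi}\colon\quad x(t)=\int_{-1}^0 dM(\theta)\,x\big(t+\varphi(t,\theta)\big),
\end{equation}
and much less is known. Avellar and Marconato \cite{AM} showed that the Hale--Silkowski condition does not ensure stability with time-varying delays, and gave sufficient conditions. Mazanti and Mesquita \cite{MM} analyzed the case of a single delay. There is an exact criterion when the matrices vary and the delays are constant \cite{CMS}. For several time-varying delays, we are aware of sufficient conditions only. The standard one comes from the functional $\sum_k\int_{t-\tau_k}^t x^TP_kx\,ds$ and asks for positive definite $P_1,\dots,P_N$ such that
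\begin{equation}\label{LMI}
\begin{pmatrix}A_1&\cdots&A_N\end{pmatrix}^T(P_1+\dots+P_N)\begin{pmatrix}A_1&\cdots&A_N\end{pmatrix}<\diag(P_1,\dots,P_N);
\end{equation}
see \cite{Carvalho,Fridman,Damak}, and \cite{CBN} for its counterpart for hyperbolic systems. For constant delays, \eqref{LMI} can be arbitrarily conservative (Example~\ref{ex1}).

Our main result, Theorem~\ref{main}, is that \eqref{LMI} is \emph{necessary and sufficient} as soon as the errors may depend on time, however small, slow, and smooth they are. We prove it for every $M$, with no spectral assumption, in terms of a number $\rK(M)$ that extends \eqref{LMI} to measures. The instability does not depend on the choice of a norm or on rough data: if $\rK(M)>1$, some $C^\infty$ solution grows exponentially in every $L^p$ norm (Theorem~\ref{rates}). As in the Hale--Silkowski criterion, small errors are as harmful as large ones, and a single family of delays can serve as a test (Corollary~\ref{universal}). The tolerable rate of variation is exactly $1-\rK(M)^2$ (Corollary~\ref{speed}). We also characterize robust stability in the supremum norm, the setting of \cite{CGM} (Theorem~\ref{sup}).

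In robust control, matrix inequalities are known to be necessary for stability against time-varying uncertainties \cite{Megretski,Shamma}, including slow ones \cite{PT}. There the uncertainties are general bounded operators. An error on a delay is much more rigid, since it acts by composition with a map of the time axis that is close to the identity. The core of our proof is that such compositions can nevertheless imitate arbitrary noncommuting strict contractions, exactly and on average, on a suitable oscillating function (Proposition~\ref{key}).

Section~\ref{s:def} contains the definitions, and Section~\ref{s:main} the statements and two examples. Proposition~\ref{key} is proved in Section~\ref{s:key}, and the theorems in Section~\ref{s:proofs}. Appendix~\ref{s:app} gives a duality argument.

\section{Notations, definitions, and basic results}\label{s:def}

\subsection{Elementary notations}

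We write $\abs{\cdot}$ for the Euclidean norm of a vector and for the Lebesgue measure of a set, and $\norm{\cdot}$ for the induced matrix norm. A \emph{contraction} is a complex square matrix of norm at most $1$. Hermitian matrices are ordered as quadratic forms. \emph{Smooth} means $C^\infty$, and $\norm{f}_{C^r}=\max_{j\le r}\sup\abs{f^{(j)}}$. Functions on $\T=\R/\Z$ are identified with $1$-periodic functions. The symbol $\E$ denotes expectation.

Throughout, $M\colon[-1,0]\to\R^{d\times d}$ is a normalized function of bounded variation and $\mu$ is the associated Borel measure. For $\alpha\in\R$, we define $M_\alpha$ by $dM_\alpha(\theta)=e^{\alpha\theta}dM(\theta)$.

\subsection{Perturbed systems and their stability}

A \emph{perturbation} is a Borel map $\varphi\colon\R_+\times[-1,0]\to[-1,0]$ that is smooth in $t$ for every $\theta$. Its size is measured by
\[
\norm{\varphi-\id}_r=\max_{0\le j\le r}\ \sup_{t,\theta}\big|\partial_t^j(\varphi(t,\theta)-\theta)\big|.
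\]
For \eqref{diff}, with distinct $\tau_k\in(0,1)$, the perturbed delays are $\tau_k(t)=-\varphi(t,-\tau_k)$.

\begin{definition}
For $0\le t_0\le t_1$, a \emph{solution} of $\Sigma_{M,\varphi}$ on $[t_0,t_1]$ is a continuous $x\colon[t_0-1,t_1]\to\R^d$ satisfying \eqref{pert} on $[t_0,t_1]$. Solutions on $\R_+$ are defined likewise. We denote by $\norm{x_t}_p$ the $L^p$ norm of $x$ on $[t-1,t]$. The system is \emph{exponentially stable in $L^p$} if there are $C,\alpha>0$ such that
\[
\norm{x_{t_1}}_p\le Ce^{-\alpha(t_1-t_0)}\norm{x_{t_0}}_p
\]
for all $t_1\ge t_0\ge0$ and all solutions on $[t_0,t_1]$. The constants may depend on $\varphi$.
\end{definition}

We need no well-posedness assumption: our upper bounds hold for all solutions, and our lower bounds come from solutions that we construct.

\subsection{The Krasovskii and Razumikhin radii}

\begin{definition}\label{radii}
The \emph{Krasovskii radius} $\rK(M)$ is the infimum of the $\gamma>0$ with the following property. There is a finite Borel measure $P$ on $[-1,0]$, with real symmetric positive semidefinite values, such that $P_0=P([-1,0])$ is positive definite and
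\begin{equation}\label{cert}
y^TP_0\,y\le\gamma^2\int_{-1}^0\phi(\theta)^TdP(\theta)\phi(\theta),\qquad\text{where } y=\int_{-1}^0dM(\theta)\phi(\theta),
\end{equation}
for every bounded Borel $\phi\colon[-1,0]\to\R^d$.

The \emph{Razumikhin radius} $\rR(M)$ is the infimum of the $\gamma>0$ for which some norm $\abs{\cdot}_*$ on $\R^d$ satisfies $\abs{y}_*\le\gamma\sup_\theta\abs{\phi(\theta)}_*$ for all such $\phi$ and $y$.
\end{definition}

For \eqref{diff}, one may take $P$ supported by the points $-\tau_k$, and $\rK(M)<1$ is then equivalent to the feasibility of \eqref{LMI}. (To obtain strict inequalities, add a small multiple of $P_0$ to each atom.) Applying \eqref{cert} to $e^{\pm\alpha\theta}\phi(\theta)$ gives
\begin{equation}\label{shift}
e^{-\abs\alpha}\rK(M)\le\rK(M_\alpha)\le e^{\abs\alpha}\rK(M).
\end{equation}

The next formula relates $\rK$ to \eqref{HS}. For finitely many delays it is a form of the known equality between the noncommutative structured singular value and its scaling bound; see \cite{BGH} and its references. A proof for measures is given in Appendix~\ref{s:app}.

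\begin{proposition}\label{dual}
For a Borel map $Z$ from $[-1,0]$ to the $m\times m$ contractions, let $\mathcal L_Z$ be the linear map $X\mapsto\int_{-1}^0dM(\theta)XZ(\theta)$ on $\C^{d\times m}$. Then
\[
\rK(M)=\sup_{m,Z}\rho(\mathcal L_Z),
\]
and it suffices to take $m=d$. In particular, $\rHS(M)\le\rK(M)$.
\end{proposition}

\section{Strong stability and statement of the main results}\label{s:main}

\begin{theorem}\label{main}
Let $r\ge1$ be an integer. The following statements are equivalent.
\begin{enumerate}
\item $\rK(M)<1$.
\item There is $\beta>0$ such that $\Sigma_{M,\varphi}$ is exponentially stable in $L^2$ whenever $\sup\abs{\partial_t\varphi}\le\beta$.
\item There is $\epsilon>0$ such that $\Sigma_{M,\varphi}$ is exponentially stable in $L^2$ whenever $\norm{\varphi-\id}_r\le\epsilon$.
\item There are $\epsilon,\alpha>0$ such that, whenever $\norm{\varphi-\id}_r\le\epsilon$, every smooth solution of $\Sigma_{M,\varphi}$ on $\R_+$ satisfies $x(t)=O(e^{-\alpha t})$.
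\end{enumerate}
\end{theorem}

The same radius determines the growth rates that small perturbations can produce.

\begin{theorem}\label{rates}
Let $\alpha\in\R$.
\begin{enumerate}
\item If $\rK(M_\alpha)<1$ and $\norm{\varphi-\id}_1$ is small enough, then every $C^1$ solution of $\Sigma_{M,\varphi}$ on $\R_+$ satisfies $x(t)=O(e^{\alpha t})$.
\item If $\rK(M_\alpha)>1$, then for all $r\ge1$ and $\epsilon>0$ there are a perturbation with $\norm{\varphi-\id}_r\le\epsilon$ and a smooth solution of $\Sigma_{M,\varphi}$ such that $\norm{x_t}_1\ge e^{\alpha t}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

By \eqref{shift}, if $\rK(M)>1$, the second item applies to every $\alpha\in(0,\ln\rK(M))$. The next result makes item 2 of Theorem~\ref{main} sharp.

\begin{corollary}\label{speed}
Let $\beta\in(0,1)$. System $\Sigma_{M,\varphi}$ is exponentially stable in $L^2$ for every perturbation with $\sup\abs{\partial_t\varphi}<\beta$ if and only if $\rK(M)^2\le1-\beta$.
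\end{corollary}

The role of rationally independent delays is played by the following ones.

\begin{corollary}\label{universal}
Let $\tau_1,\dots,\tau_N\in(0,1)$ be distinct. There are smooth functions $\tau_k(\cdot)\colon\R_+\to(0,1)$, such that $\tau_k(t)-\tau_k$ and all its derivatives tend to $0$ as $t\to+\infty$, with the following property. For every $d$ and all $A_1,\dots,A_N\in\R^{d\times d}$, the system $x(t)=\sum_kA_kx(t-\tau_k(t))$ is exponentially stable in $L^2$ if and only if \eqref{LMI} is feasible.
\end{corollary}

Estimates that use only the supremum norm of the initial condition require more.

\begin{theorem}\label{sup}
Let $r\ge1$ be an integer. The following statements are equivalent.
\begin{enumerate}
\item $\rR(M)<1$.
\item System $\Sigma_{M,\varphi}$ is exponentially stable in $L^\infty$ for every perturbation $\varphi$.
\item There is $\epsilon>0$ such that $\Sigma_{M,\varphi}$ is exponentially stable in $L^\infty$ whenever $\norm{\varphi-\id}_r\le\epsilon$.
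\end{enumerate}
\end{theorem}

Two examples with $N=2$ show that the three radii are different. In both, $a>0$.

\begin{example}\label{ex1}
Consider
\[
x_1(t)=ax_2(t-\tau_1),\quad x_2(t)=ax_3(t-\tau_1)+ax_1(t-\tau_2),\quad x_3(t)=-ax_2(t-\tau_2).
\]
Here $\rHS(M)=0$ and, for any constant delays in $(0,1)$, all solutions vanish for $t\ge2$. The matrices $P_1=\diag(0,1,2)$ and $P_2=\diag(2,1,0)$ give \eqref{cert} with $\gamma^2=2a^2$. On matrices whose first and third rows vanish, $\mathcal L_Z^2$ is right multiplication by $a^2(Z_1Z_2-Z_2Z_1)$, where $Z_k=Z(-\tau_k)$. Taking anticommuting unitary matrices, we get $\rK(M)=\sqrt2\,a$. Thus, for $a>1/\sqrt2$, arbitrarily small smooth variations of the delays produce exponentially growing smooth solutions.
\end{example}

\begin{example}
Let $A_1=a\left(\begin{smallmatrix}1&0\\-1&0\end{smallmatrix}\right)$ and $A_2=a\left(\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right)$. Then $\rHS(M)=\rK(M)=\sqrt2\,a$, as one sees from $\rho(A_1+A_2)$ and from $P_1=\diag(1,0)$, $P_2=\diag(0,1)$. On the other hand, $\rR(M)=2a$. Indeed, the maximum norm gives $\gamma=2a$, and, for any norm, the largest values $b_1,b_2$ of the coordinates on its unit ball satisfy $a(b_1+b_2)\le\gamma\min(b_1,b_2)$.
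\end{example}

\section{Contractions as averages of small displacements}\label{s:key}

We fix in this section integers $r,m\ge1$ and $\epsilon\in(0,\frac12]$.

\begin{definition}
A random smooth function $\delta\colon[-1,2]\to\R$ is \emph{admissible} if every realization satisfies $\norm{\delta}_{C^r}\le\epsilon$ and $\delta(0)\ge0\ge\delta(1)$, and if the law of $\delta(u)$ has a density bounded uniformly in $u\in[0,1]$.
\end{definition}

For an admissible $\delta$, the map $\id+\delta$ is increasing and sends $[0,1]$ into itself.

\begin{proposition}\label{key}
Let $Z_1,\dots,Z_N\in\C^{m\times m}$ satisfy $\norm{Z_k}<1$. There are a smooth $\Phi\colon\R\to\C^m$, whose values on $[0,1]$ span $\C^m$, and admissible $\delta_1,\dots,\delta_N$ such that
\[
\E\,\Phi\big(u+\delta_k(u)\big)=Z_k\Phi(u),\qquad u\in[0,1],\quad k=1,\dots,N.
\]
\end{proposition}

For $m=1$, one would take $\Phi(u)=e^{2\pi inu}$ and random translations of size $1/n$. Translations commute, so the general case needs another idea. We first imitate the action of a finite group outside a small set, then imitate unitary matrices up to a uniformly small error, and finally remove the error by averaging.

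\subsection{Finite groups}

\begin{lemma}\label{group}
Let $\pi_1,\dots,\pi_N$ be elements of a finite group $G$, $n_0\ge1$ an integer, and $\eta>0$. There exist an integer $n\ge n_0$, a map $F\colon\T\to G$ constant on each cell $[\frac in,\frac{i+1}n)$, smooth functions $\zeta_k\colon\T\to\R$ with $\zeta_k(0)=0$ and $\norm{\zeta_k}_{C^r}\le\epsilon/2$, and a compact set $B\subset\T$ with $\abs B\le\eta$, such that
\[
n\zeta_k(u)\in\Z\quad\text{and}\quad F\big(u+\zeta_k(u)\big)=\pi_kF(u)\qquad\text{for all }u\notin B\text{ and all }k.
\]
\end{lemma}

\begin{proof}
We may assume that $G$ has order $g\ge2$. Choose $L\ge1$ with $N(1-\frac1{2g})^L\le\eta/2$.

Call \emph{configuration} an integer $n$ together with maps $F\colon\T\to G$ and $s_k\colon\T\to\frac1n\Z$ that are constant on the cells of length $1/n$. Its defects
\[
D_k(u)=F(u+s_k(u))^{-1}\pi_kF(u)
\]
are also constant on these cells. Let $b=\sum_k\abs{\{D_k\ne1\}}$, where $1$ is the identity of $G$. We start from $n=n_0$, $F=1$, $s_k=0$, for which $b\le N$, and perform the following step $L$ times.

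Choose $c\in G\setminus\{1\}$ with $\sum_k\abs{\{D_k=c\}}\ge b/g$. Choose smooth $\chi_k\colon\T\to\R$, with $\chi_k(0)=0$, that agree with $\mathbf 1_{\{D_k=c\}}$ outside a common compact set of measure at most $\eta/(2L)$. Then choose a multiple $n'$ of $gn$ so large that $\norm{\chi_k}_{C^r}\le n'\epsilon/(2L)$ for all $k$. The new configuration is given by $n'$ and
\[
F'(u)=F(u)\,c^{\lfloor n'u\rfloor},\qquad s_k'=s_k+\frac1{n'}\mathbf 1_{\{D_k=c\}}.
\]
Since $n'$ and $n's_k(u)$ are multiples of $g$, the map $F'$ is $1$-periodic and $c^{\lfloor n'(u+s_k(u))\rfloor}=c^{\lfloor n'u\rfloor}$. Hence $D_k(u)=1$ implies $D_k'(u)=1$. Suppose now that $D_k(u)=c$ and that $u$ is not in the last subinterval of length $1/n'$ of its cell. Then $u+s_k(u)$ and $u+s_k'(u)$ lie in the same cell, so
\[
F'(u+s_k'(u))=F(u+s_k(u))\,c\,c^{\lfloor n'u\rfloor}=\pi_kF'(u),
\]
and again $D_k'(u)=1$. The last subinterval is at most half of its cell. Therefore $b'\le(1-\frac1{2g})b$.

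After $L$ steps, $b\le\eta/2$. Let $\zeta_k$ be the sum of the $L$ functions $\chi_k/n'$. It agrees with the final $s_k$ outside the $L$ exceptional compact sets. We take for $B$ the union of these sets and of the closures of the final sets $\{D_k\ne1\}$.
\end{proof}

\subsection{Unitary matrices}

\begin{lemma}\label{unitary}
Let $U_1,\dots,U_N$ be unitary $m\times m$ matrices and $a,\eta\in(0,1)$. There exist a smooth $\Psi\colon\T\to\C^m$ satisfying
\begin{equation}\label{gram}
\abs{\Psi}\le1,\qquad\frac1a\int_u^{u+a}\Psi(s)\Psi(s)^*ds\ge\frac1{4m}\I\quad\text{for all }u,
\end{equation}
smooth $\zeta_k\colon\T\to\R$ with $\zeta_k(0)=0$ and $\norm{\zeta_k}_{C^r}\le\epsilon/2$, an integer $n_1\ge1$, and $\varrho>0$ such that, for all $u$ and $k$,
\begin{enumerate}
\item[(i)] $\abs{\Psi(u+\zeta_k(u))-U_k\Psi(u)}\le\eta$;
\item[(ii)] if $n_1\zeta_k(u)\notin\Z$, then $\Psi(u+\zeta_k(u)+s)=0$ for $\abs s\le\varrho$.
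\end{enumerate}
\end{lemma}

\begin{proof}
We first replace the $U_k$ by permutations, following an idea of Lax \cite{Lax}. Partition the unit sphere of $\C^m$ into Borel sets $S_1,\dots,S_Q$ of equal area and of diameter at most $\min(\frac\eta4,\frac1{8m})$, and pick $v_i\in S_i$. The areas of the sets $U_k(S_i)\cap S_j$ form a multiple of a doubly stochastic matrix. By Birkhoff's theorem, there is a permutation $\pi_k$ with $U_k(S_i)\cap S_{\pi_k(i)}\ne\emptyset$ for all $i$. Since the mean of $vv^*$ over the sphere is $\frac1m\I$, we obtain
\begin{equation}\label{lax}
\abs{v_{\pi_k(i)}-U_kv_i}\le\frac\eta2,\qquad\frac1Q\sum_{i=1}^Qv_iv_i^*\ge\frac3{4m}\I.
\end{equation}

Fix an integer $J\ge2/\eta$ and $\eta_1>0$ with $(4N+2)^J(2N+2)\eta_1\le a/(4m)$. Apply Lemma~\ref{group} to the symmetric group on $Q$ letters, with $\eta_1$ and some $n_0\ge6/a$. This gives $n_1$, $F$, $\zeta_k$, and $B$. The maps $\sigma_k=\id+\zeta_k$ are diffeomorphisms of $\T$ with $\frac12\le\sigma_k'\le\frac32$. Let $c$ be a cycle of length $Q$, and let $f(u)$ be the image of the letter $1$ under $F(u)c^{\lfloor Qn_1u\rfloor}$. Then $f$ is equidistributed on each cell of length $1/n_1$, and
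\begin{equation}\label{equiv}
f(\sigma_k(u))=\pi_k(f(u))\qquad\text{for }u\notin B.
\end{equation}

We next build an almost invariant cutoff that vanishes near $B$. Let $B'$ be the union of $B$, of the sets $\sigma_k(B)$, and of the finitely many discontinuities of $f$. It is compact and $\abs{B'}\le(2N+1)\eta_1$. Take a smooth $w_0\colon\T\to[0,1]$ that vanishes on a $\varrho$-neighborhood of $B'$, for some $\varrho>0$, and satisfies $\abs{\{w_0\ne1\}}\le(2N+2)\eta_1$. Let $\Gamma_j$ be the set of compositions of at most $j$ maps among the $\sigma_k^{\pm1}$, with $\Gamma_0=\{\id\}$, and set
\[
w_j=\prod_{\sigma\in\Gamma_j}w_0\circ\sigma,\qquad w=\frac1J\sum_{j=1}^Jw_j.
\]
From $\Gamma_{j-1}\subset\Gamma_j\circ\sigma_k\subset\Gamma_{j+1}$ we get $w_{j+1}\le w_j\circ\sigma_k\le w_{j-1}$. Summing over $j$ yields $\abs{w\circ\sigma_k-w}\le1/J\le\eta/2$. Moreover, $\Gamma_J$ has at most $(2N+1)^J$ elements, and their inverses are $2^J$-Lipschitz. Hence $\abs{\{w\ne1\}}\le a/(4m)$.

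Define $\Psi(u)=w(u)v_{f(u)}$. As $w\le w_0$, this function is smooth and satisfies (ii). For $u\in B$, both terms in (i) vanish. For $u\notin B$, (i) follows from \eqref{lax}, \eqref{equiv}, and the bound on $w\circ\sigma_k-w$. Finally, an interval of length $a$ contains whole cells of total length at least $a-2/n_1\ge2a/3$. By \eqref{lax}, the integral of $v_fv_f^*$ over that interval is at least $\frac a{2m}\I$. The factor $w^2$ decreases it by at most $\frac a{4m}\I$, which proves \eqref{gram}.
\end{proof}

\subsection{Exact correction of small errors}

In the next lemma, it is essential that the allowed size of the target does not depend on $\Psi$.

\begin{lemma}\label{correct}
There is $a\in(0,1)$, depending only on $r$ and $\epsilon$, with the following property. Let $\Psi\colon\T\to\C^m$ be smooth and satisfy \eqref{gram}. Let $(e_n)$ be a sequence of smooth functions from $[-1,2]$ to $\C^m$, bounded in $C^r$, with $\abs{e_n}\le\frac1{100m}$. Then, for every large $n$, there is an admissible $\delta$ such that
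\begin{equation}\label{target}
\E\big[\Psi(u+\delta(u))e^{2\pi in\delta(u)}\big]=e_n(u),\qquad u\in[-1,2].
\end{equation}
\end{lemma}

\begin{proof}
Fix three smooth functions on $\R$: a function $\chi$ equal to $1$ on $(-\infty,-\frac1{16}]$ and to $-1$ on $[\frac1{16},+\infty)$; a function $\psi$ with values in $[0,1]$, equal to $0$ on $[-\frac1{12},\frac1{12}]$ and to $1$ outside $[-\frac18,\frac18]$; and a probability density $p\le3$ supported in $[\frac14,\frac34]$. Choose $a$ with $2a\norm\chi_{C^r}\le\epsilon/2$. Let $S$, $V$, $V'$ be independent, with $S$ uniform on $[a,2a]$, $V$ of density $p$, and $V'$ uniform on $[0,1]$.

For $b\in\C$ with $\abs b<1$, the function $1+\Re(be^{-2\pi i\vartheta})$ is a positive probability density in $\vartheta\in[0,1]$. Let $\Theta(b,\cdot)$ be the inverse of its distribution function. Then $\Theta$ is smooth, and $\Theta(b,V')$ has that density. Given a smooth $z\colon[-1,2]\to\C^m$ with $\abs z\le\frac12$, to be chosen, set
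\begin{gather*}
\Delta(u)=S\chi(u-V),\qquad b(u)=\psi(u-V)\,e^{-2\pi in\Delta(u)}\,\Psi(u+\Delta(u))^*z(u),\\
\delta(u)=\Delta(u)+\frac1n\Theta(b(u),V').
\end{gather*}
With the variable $y=u-V$, the left-hand side of \eqref{target} is
\begin{multline*}
\frac1a\int_a^{2a}\!\!\int_\R\int_0^1p(u-y)\,\Psi\Big(u+s\chi(y)+\frac\vartheta n\Big)e^{2\pi i(ns\chi(y)+\vartheta)}\\
\times\Big[1+\psi(y)\Re\Big(e^{-2\pi i(ns\chi(y)+\vartheta)}\Psi(u+s\chi(y))^*z(u)\Big)\Big]d\vartheta\,dy\,ds.
\end{multline*}
This equals $g_n(u)+H_n(u)z(u)$, where $H_n(u)$ is an $\R$-linear map of $\C^m$ and neither $g_n$ nor $H_n$ depends on $z$. The exponentials do not involve $u$, so $g_n$ and $H_n$ are smooth and bounded in $C^r$ uniformly in $n$. Dropping $\vartheta/n$ from the argument of $\Psi$ costs $O(1/n)$, after which the integral in $\vartheta$ is explicit. Thus, uniformly in $u$, we have $g_n\to0$ and
\[
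H_n(u)\longrightarrow\frac1{2a}\int_a^{2a}\!\!\int_\R p(u-y)\psi(y)\,(\Psi\Psi^*)(u+s\chi(y))\,dy\,ds\ \ge\ \frac1{32m}\I.
\]
The inequality uses \eqref{gram}, the fact that $\chi=\pm1$ on the support of $\psi$, and $\int p(u-y)\psi(y)dy\ge\frac14$.

For large $n$, we therefore have $\norm{H_n(u)^{-1}}\le40m$ and $\abs{e_n-g_n}\le\frac1{80m}$. Take $z=H_n^{-1}(e_n-g_n)$. Then $\abs z\le\frac12$, identity \eqref{target} holds, and $z$ is bounded in $C^r$ uniformly in $n$.

It remains to check admissibility. The function $\Delta$ is locally constant near the support of $\psi(\cdot-V)$, so no derivative falls on the exponential in $b$. Hence $b$ is bounded in $C^r$, uniformly in $n$ and in the realization, and $\abs b\le\frac12$. It follows that $\norm\delta_{C^r}\le\epsilon/2+O(1/n)$. We have $\delta(0)\ge a$ and $\delta(1)\le-a+1/n$. Conditionally on $(S,V)$, the density of $\delta(u)$ is at most $3n/2$. So $\delta$ is admissible for large $n$.
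\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Choose $\kappa\in(0,1)$ with $\norm{Z_k}\le1-\kappa$ for all $k$. By the singular value decomposition, a contraction is the mean of two unitary matrices. We may thus write $Z_k=\frac{1-\kappa}2(U_k+U_{N+k})$. Take $a$ from Lemma~\ref{correct}, and apply Lemma~\ref{unitary} to $U_1,\dots,U_{2N}$ with $\eta=\kappa/(200m)$.

Let $n$ be a large multiple of $n_1$ and let $V$ be uniform on $[-1,1]$. For $j\le2N$, the random function
\[
\widetilde\zeta_j(u)=\zeta_j(u)+n^{-2}(2-4u+V)
\]
is admissible. By (ii), as soon as $7n^{-2}\le\varrho$,
\[
\Psi_{j,n}(u):=\E\big[\Psi(u+\widetilde\zeta_j(u))e^{2\pi in\widetilde\zeta_j(u)}\big]=\E\big[\Psi(u+\widetilde\zeta_j(u))e^{2\pi i(2-4u+V)/n}\big].
\]
So $\Psi_{j,n}$ tends to $\Psi\circ(\id+\zeta_j)$ in $C^r([-1,2])$. By (i), the functions
\[
e_{k,n}=\frac1\kappa\Big(Z_k\Psi-\frac{1-\kappa}2(\Psi_{k,n}+\Psi_{N+k,n})\Big)
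\]
are bounded in $C^r$ and satisfy $\abs{e_{k,n}}\le2\eta/\kappa=\frac1{100m}$ for large $n$. Fix $n$ so large that Lemma~\ref{correct} provides, for each $k$, an admissible $\widehat\delta_k$ with target $e_{k,n}$.

Let $\delta_k$ be equal to $\widetilde\zeta_k$, $\widetilde\zeta_{N+k}$, or $\widehat\delta_k$, the choice being made independently with probabilities $\frac{1-\kappa}2$, $\frac{1-\kappa}2$, and $\kappa$. Then $\delta_k$ is admissible and $\E[\Psi(u+\delta_k(u))e^{2\pi in\delta_k(u)}]=Z_k\Psi(u)$. The function $\Phi(u)=e^{2\pi inu}\Psi(u)$ satisfies the required identity, and its values span $\C^m$ by \eqref{gram}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{An energy estimate}

The sufficiency statements come from the classical Krasovskii argument, which we use in integrated form.

\begin{lemma}\label{energy}
Assume \eqref{cert}. Let $\varphi$ be a perturbation, $\kappa\in(0,1)$, and $c(t,\theta)$ a bounded real Borel function with $\gamma^2c^2\le\kappa(1+\partial_t\varphi)$. If $y\colon[t_0-1,t_1]\to\R^d$ is continuous and
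\[
y(t)=\int_{-1}^0dM(\theta)\,c(t,\theta)\,y(t+\varphi(t,\theta)),\qquad t\in[t_0,t_1],
\]
then $(1-\kappa)\int_{t_0-1}^{t_1}y^TP_0y\,dt\le\int_{t_0-1}^{t_0}y^TP_0y\,dt$.
\end{lemma}

\begin{proof}
By \eqref{cert}, $y(t)^TP_0y(t)\le\kappa\int(1+\partial_t\varphi)\,y(t+\varphi)^TdP(\theta)\,y(t+\varphi)$. Integrate over $[t_0,t_1]$ and, for each $\theta$, use the variable $s=t+\varphi(t,\theta)\in[t_0-1,t_1]$. This gives $\int_{t_0}^{t_1}y^TP_0y\le\kappa\int_{t_0-1}^{t_1}y^TP_0y$, which is the claim.
\end{proof}

\begin{lemma}\label{suff}
If $\inf(1+\partial_t\varphi)>\rK(M)^2$, then $\Sigma_{M,\varphi}$ is exponentially stable in $L^2$.
\end{lemma}

\begin{proof}
Choose $\gamma$ and $P$ as in \eqref{cert}, $\alpha>0$, and $\kappa<1$ with $\gamma^2e^{2\alpha}\le\kappa(1+\partial_t\varphi)$. Apply Lemma~\ref{energy} to $y(t)=e^{\alpha(t-t_0)}x(t)$, for which $c=e^{-\alpha\varphi}\le e^\alpha$.
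\end{proof}

\subsection{Construction of growing solutions}

Let $\mathcal D(r,\epsilon)$ be the set of smooth diffeomorphisms $\sigma$ of $[0,1]$ that are the identity near $0$ and $1$ and satisfy $\norm{\sigma-\id}_{C^r}\le\epsilon$. Let $\mathcal Y=C_c^\infty((0,1),\R^d)$.

\begin{proposition}\label{discrete}
Let $A_1,\dots,A_N\in\R^{d\times d}$, $l_1,\dots,l_N\in\{1,\dots,L\}$, and $\Lambda>0$. Assume that, for some $m\times m$ contractions $Z_k$, the map $X\mapsto\sum_k\Lambda^{-l_k}A_kXZ_k$ has spectral radius larger than $1$. Then, for all $r\ge1$ and $\epsilon>0$, there are $\sigma_{k,j}\in\mathcal D(r,\epsilon)$ and $(y_j)_{j\ge-L}$ in $\mathcal Y$ such that, for all $j\ge0$,
\begin{equation}\label{rec}
y_j=\sum_{k=1}^NA_k\,y_{j-l_k}\circ\sigma_{k,j}
\end{equation}
and $\sum_{i=1}^L\norm{y_{j-i}}_{L^1}\ge\Lambda^j$.
\end{proposition}

\begin{proof}
Dividing the $Z_k$ by an eigenvalue of modulus larger than $1$, we may assume that $\norm{Z_k}<1$ and that $X=\sum_k\Lambda^{-l_k}A_kXZ_k$ for some $X\ne0$. Apply Proposition~\ref{key} with a small $\epsilon'$ in place of $\epsilon$. For $\mathbf y=(y^1,\dots,y^L)$ continuous on $[0,1]$ and a realization $\delta=(\delta_1,\dots,\delta_N)$, let
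\[
T_\delta\mathbf y=\Big(\sum_kA_k\,y^{l_k}\circ(\id+\delta_k),\ y^1,\dots,y^{L-1}\Big),\qquad T\mathbf y=\E\,T_\delta\mathbf y.
\]
By admissibility, $y\mapsto\E\,y\circ(\id+\delta_k)$ is an integral operator with a bounded kernel. Hence $T$ extends to $L^2([0,1],\C^d)^L$ as the sum of a nilpotent shift and a compact operator, and $T-\Lambda$ is Fredholm of index zero. By Proposition~\ref{key}, its kernel contains the nonzero vector $(\Lambda^{-i}X\Phi)_{i=1}^L$. There is thus a nonzero continuous linear functional $\ell$ with $\ell\circ T=\Lambda\ell$. Every nonzero term in the expansion of $T^L$ contains one of the integral operators, so $T^L$ is bounded from $L^1$ to $L^2$. From $\ell=\Lambda^{-L}\ell\circ T^L$ we deduce $\abs{\ell(\mathbf y)}\le C\norm{\mathbf y}_{L^1}$.

By density, there is $\mathbf y_0\in\mathcal Y^L$ with $\ell(\mathbf y_0)\ne0$, and we scale it so that $\abs{\ell(\mathbf y_0)}=C$. For every continuous $\mathbf y$, we have $\E\,\ell(T_\delta\mathbf y)=\Lambda\ell(\mathbf y)$, so some realization satisfies $\abs{\ell(T_\delta\mathbf y)}\ge\Lambda\abs{\ell(\mathbf y)}$. By induction, we obtain realizations $\delta^j$ such that the sequence $\mathbf y_{j+1}=T_{\delta^j}\mathbf y_j$ satisfies $\abs{\ell(\mathbf y_j)}\ge C\Lambda^j$. Thus $\norm{\mathbf y_j}_{L^1}\ge\Lambda^j$.

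Fix $\omega\in C_c^\infty((-1,2))$ equal to $1$ on $[0,1]$. For small $\epsilon'$, the maps $\sigma_{k,j}=\id+\omega\delta_k^j$ are diffeomorphisms of $[-1,2]$, equal to the identity near the endpoints and $O(\epsilon')$-close to it in $C^r$. Extend $(y_{-1},\dots,y_{-L})=\mathbf y_0$ by zero and define $y_j$ on $[-1,2]$ by \eqref{rec}. These functions are smooth and compactly supported in $(-1,2)$, and $(y_{j-1},\dots,y_{j-L})$ restricts to $\mathbf y_j$ on $[0,1]$. We conclude by mapping $[-1,2]$ affinely onto $[0,1]$ and multiplying the $y_j$ by $3$.
\end{proof}

We now embed \eqref{rec} in continuous time. For an integer $q\ge2$, set $h=1/q$ and
\[
l(\theta)=\min\big(q-1,\max(1,\lceil-q\theta\rceil)\big),\qquad\text{so that}\quad\abs{\theta+hl(\theta)}\le h.
\]
Let $E_1,\dots,E_N$ be a Borel partition of $[-1,0]$ such that $l$ has a constant value $l_k$ on each $E_k$, and let $A_k=\mu(E_k)$ and $L=q-1$. Given $\sigma_{k,j}\in\mathcal D(r,\epsilon')$ and $y_j\in\mathcal Y$ satisfying \eqref{rec}, put $y_{-q}=0$ and, for $u\in[0,1]$ and $\theta\in E_k$,
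\begin{equation}\label{embed}
\varphi\big(h(j+u),\theta\big)=h\big(\sigma_{k,j}(u)-u-l_k\big),\qquad x\big(h(j+u)\big)=y_j(u).
\end{equation}
Then $\varphi$ is a perturbation, $x$ is a smooth solution of $\Sigma_{M,\varphi}$, and
\begin{equation}\label{size}
\norm{\varphi-\id}_r\le h+h^{1-r}\epsilon'.
\end{equation}

\begin{remark}\label{glue}
The perturbation \eqref{embed} equals $-hl(\theta)$ for $t$ near $h\Z$. Hence, for a fixed $q$, a sequence of such perturbations, restricted to intervals $[0,T_i]$ with $T_i\in h\Z$, can be placed one after another to form a single perturbation obeying the same bounds. Each of the solutions becomes, after translation, a solution on the corresponding interval.
\end{remark}

\begin{lemma}\label{grow}
Let $\alpha\in\R$, and assume that either
\begin{enumerate}
\item[(a)] $\rK(M_\alpha)>1$ and $q$ is large enough, or
\item[(b)] $\alpha<0$, $\rK(M)\ge1$, and $q\ge2$ is arbitrary.
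\end{enumerate}
Then, for all $r\ge1$ and $\epsilon'>0$, there are $\varphi$ and $x$ of the form \eqref{embed}, with $\sigma_{k,j}\in\mathcal D(r,\epsilon')$, such that $\norm{x_t}_1\ge e^{\alpha t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We claim that, for some Borel contraction-valued $Z$, the map
\[
X\mapsto\int_{-1}^0e^{-\alpha hl(\theta)}dM(\theta)XZ(\theta)
\]
has spectral radius larger than $1$. In case (a), this follows from Proposition~\ref{dual} applied to $M_\alpha$, because $-hl(\theta)\to\theta$ uniformly as $q\to\infty$. In case (b), choose $Z^0$ with $\rho(\mathcal L_{Z^0})>e^{\alpha h}$ and take $Z=e^{\alpha h(l-1)}Z^0$. The map is then $e^{-\alpha h}\mathcal L_{Z^0}$.

By uniform approximation, we may assume that $Z$ takes finitely many values. Choose the partition so that $Z$ and $l$ are constant on each $E_k$, and apply Proposition~\ref{discrete} with $\Lambda=e^{\alpha h}$. For $t\in[jh,(j+1)h]$, the interval $[t-1,t]$ contains $[(j-L)h,jh]$. Hence $\norm{x_t}_1\ge he^{\alpha hj}$, and a multiple of $x$ satisfies the conclusion.
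\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{rates} and of their corollaries}

\begin{proof}[Proof of Theorem~\ref{rates}]
Item 2 follows from Lemma~\ref{grow}(a) and \eqref{size}, by taking first $q$ large and then $\epsilon'$ small.

For item 1, choose $\gamma<1$ and $P$ satisfying \eqref{cert} for $M_\alpha$, and $\kappa\in(\gamma^2,1)$. If $x$ is a $C^1$ solution, then $e^{-\alpha t}x(t)$ and $e^{-\alpha t}\dot x(t)$ satisfy the equation of Lemma~\ref{energy} for $M_\alpha$, with $c=e^{\alpha(\varphi-\theta)}$ and $c=e^{\alpha(\varphi-\theta)}(1+\partial_t\varphi)$, respectively. The lemma applies to both when $\norm{\varphi-\id}_1$ is small. So $e^{-\alpha t}x(t)$ belongs to $H^1(\R_+)$ and is therefore bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Item 1 implies item 2 by Lemma~\ref{suff}, and item 2 clearly implies item 3. Item 1 implies item 4 by \eqref{shift} and Theorem~\ref{rates}.

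Assume now that $\rK(M)\ge1$ and let $\epsilon>0$. Fix $q$ and $\epsilon'$ such that the right-hand side of \eqref{size} is at most $\epsilon$. For each integer $i\ge1$, Lemma~\ref{grow}(b) gives a perturbation $\varphi^i$ and a smooth solution $x^i$ with $\norm{x_t^i}_2\ge\norm{x_t^i}_1\ge e^{-t/i}$. Thus item 4 fails. Next, choose $T_i\in h\Z$, $T_i\ge i$, so large that
\begin{equation}\label{window}
\norm{x_{T_i}^i}_2>e^{-2T_i/i}\norm{x_0^i}_2,
\end{equation}
and juxtapose the $\varphi^i$ as in Remark~\ref{glue}. If the resulting system were exponentially stable in $L^2$, we would have $Ce^{-\alpha T_i}>e^{-2T_i/i}$ for all $i$, which is impossible. So item 3 fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{speed}]
Sufficiency follows from Lemma~\ref{suff}. Assume that $\rK(M)^2>1-\beta$, and choose $c\in(1-\beta,1)$, $\Lambda>0$, and $\epsilon'>0$ with
\[
c<\Lambda^2<\rK(M)^2,\qquad1-c+\epsilon'<\beta.
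\]
Take $q=2$, so that $l\equiv1$. Choose $Z$ with finitely many values and $\rho(\mathcal L_Z)>\Lambda$, and use the partition on which it is constant. Proposition~\ref{discrete} gives a solution of \eqref{rec} with $\sigma_{k,j}\in\mathcal D(1,\epsilon')$ and $\norm{y_j}_{L^2}\ge\Lambda^{j+1}$.

Fix $\psi\in\mathcal D(1,1-c)$ and $a>0$ such that $\psi(\frac12+s)=\frac12+cs$ for $s\in[0,a]$. Given $J\ge0$, let $I_j=[\frac12,\frac12+ac^{J-j}]$ for $-1\le j\le J$, so that $\psi$ maps $I_j$ affinely onto $I_{j-1}$ for $j\ge0$. Transport $y_j$ and $\sigma_{k,j}$ to $I_j$ by the increasing affine bijection, and extend them to $[0,1]$ by zero and by the identity. Call the results $\widehat y_j$ and $\widehat\sigma_{k,j}$. The $\widehat y_j$ satisfy \eqref{rec} for $0\le j\le J$, with the diffeomorphisms $\psi\circ\widehat\sigma_{k,j}$. The derivatives of the latter differ from $1$ by at most $1-c+\epsilon'$, so \eqref{embed} yields a perturbation with $\abs{\partial_t\varphi}\le1-c+\epsilon'$. Moreover,
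\[
\frac{\norm{\widehat y_J}_{L^2}^2}{\norm{\widehat y_{-1}}_{L^2}^2}\ge\frac{(\Lambda^2/c)^{J+1}}{\norm{y_{-1}}_{L^2}^2}\xrightarrow[J\to+\infty]{}+\infty.
\]
Juxtaposing these perturbations for $J=0,1,\dots$ gives a system that is not exponentially stable in $L^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{universal}]
By Proposition~\ref{dual} with $m=d$, the radius $\rK$ is continuous in $(A_1,\dots,A_N)$. So the set $\mathcal K_i$ of tuples with $d\le i$, $\max_k\norm{A_k}\le i$, and $\rK\ge1$ is compact. Let $\epsilon_i>0$. For each tuple in $\mathcal K_i$, the proof of Theorem~\ref{main} gives delays on an interval $[0,T_i]$, $T_i\ge i$, that are $\epsilon_i$-close to the $\tau_k$ in $C^i$ and constant near the endpoints, and a solution satisfying \eqref{window}. With the same delays and initial condition, the recurrence \eqref{rec} defines a solution for every tuple of the same dimension, and this solution depends continuously on the tuple. Thus \eqref{window} persists in a neighborhood, and finitely many such pieces of delays suffice for all of $\mathcal K_i$.

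Place these pieces one after another for $i=1,2,\dots$, and join them over intervals of length $1$ using a fixed smooth transition function. If $\epsilon_i$ is small and decreases fast enough, the resulting delays converge as stated and satisfy $\tau_k/2\le\tau_k(t)<1$ and $\abs{\dot\tau_k}\le\frac12$. If $\rK\ge1$, the tuple belongs to $\mathcal K_i$ for all large $i$, and \eqref{window} rules out exponential stability. If $\rK<1$, Lemma~\ref{suff} applies after some time $T_0$. On $[0,T_0]$, a change of variables shows that the $L^2$ norm increases by a bounded factor on each step of length $\min_k\tau_k/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{sup} and further comments}

The proof combines a construction of norms by Minkowski sums, in the spirit of \cite{Protasov}, with a tree of pairwise distinct delayed times, a device used in \cite{CN}.

\begin{proof}[Proof of Theorem~\ref{sup}]
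Assume item 1. Take $\gamma<1$ and $\abs\cdot_*$ as in Definition~\ref{radii}, and $\alpha>0$ with $\gamma e^\alpha<1$. For a solution $x$, the function $f(t)=e^{\alpha t}\abs{x(t)}_*$ satisfies $f(t)\le\gamma e^\alpha\max_{[t-1,t]}f$ on $[t_0,t_1]$. Its maximum is therefore attained in $[t_0-1,t_0]$. This proves item 2, which implies item 3.

Assume now that $\rR(M)\ge1$, let $\epsilon>0$, and fix $q$ and $\epsilon'$ such that the right-hand side of \eqref{size} is at most $\epsilon$. For a bounded convex symmetric set $B\subset\R^d$, let $\mathcal A_iB$ be the set of the vectors $\int_{\{l=i\}}dM(\theta)\phi(\theta)$ with $\phi$ a simple function valued in $B$, and let $\mathcal AB=\sum_{i=1}^{q-1}\mathcal A_iB$. These operations are monotone and commute with Minkowski sums and dilations. Let $R_0$ be the unit ball, $R_j=\{0\}$ for $j<0$, and
\[
R_j=\sum_{i=1}^{q-1}\mathcal A_iR_{j-i}\quad\text{for }j\ge1,\qquad r_j=\sup_{v\in R_j}\abs v.
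\]
Then $R_j$ is the sum of the sets $\mathcal A_{i_1}\cdots\mathcal A_{i_n}R_0$ with $i_1+\dots+i_n=j$, and so $\mathcal A^nR_0\subset\sum_{j=n}^{nq}R_j$. If $\sum_jr_j$ were finite, we would have $\mathcal A^nR_0\subset\frac12R_0$ for some $n$. With $\gamma=2^{-1/n}$, the set $B=\sum_{i=0}^{n-1}\gamma^{-i}\mathcal A^iR_0$ would satisfy $\mathcal AB\subset\gamma B$, and its gauge would give $\rR(M)\le\gamma<1$. Hence $r_J>J^{-2}$ for infinitely many $J$.

Fix such a $J$ and $v\in R_J$ with $\abs v>J^{-2}$. Unfolding the definition of $R_J$ involves finitely many simple functions. Choose the partition $(E_k)$ so that all of them, and $l$, are constant on each $E_k$. We obtain a finite tree in which each node has a level $j$ and a value in $R_j$. The root has level $J$ and value $v$. A node of level $j\ge1$ has $N$ children, of levels $j-l_k$ and values $v_k$, and its own value is $\sum_kA_kv_k$. The leaves have nonpositive levels and values of norm at most $1$.

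We give each node a position in $(0,1)$, starting with $\frac12$ for the root. For $j=J,\dots,1$, the nodes of level $j$ have already received distinct positions. Choose $\sigma_{k,j}\in\mathcal D(r,\epsilon')$ so that the images of these positions, for all $k$, are distinct from each other and from all the positions used so far. This is possible because finitely many points can be moved independently by small bump functions. The $k$th child of the node of level $j$ at $u$ is placed at $\sigma_{k,j}(u)$.

For $j\le0$, choose $y_j\in\mathcal Y$ with $\abs{y_j}\le1$ that takes the value of each leaf of level $j$ at its position, and define $y_1,\dots,y_J$ by \eqref{rec}. By induction on the level, $y_J(\frac12)=v$. After shifting the index by one, \eqref{embed} gives a solution with $\norm{x_0}_\infty\le1$ and $\norm{x_{Jh}}_\infty>J^{-2}$. Juxtaposing these perturbations as in Remark~\ref{glue} shows that item 3 fails.
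\end{proof}

Theorems~\ref{main} and~\ref{sup} are converse Lyapunov theorems. If exponential stability in $L^2$ withstands all small smooth variations of the delays, then it can be proved with the functional $\int_{-1}^0\int_{\varphi(t,\theta)}^0x(t+s)^TdP(\theta)x(t+s)\,ds$, with the same $P$ for all slow perturbations. If the same holds in $L^\infty$, then it can be proved with a single norm on $\R^d$.

Three questions are not addressed here. First, the conjecture of \cite{CGM} concerns perturbations that do not depend on time, and our theorems make no claim about it. Second, the destabilizing perturbations that we construct need not be periodic or analytic, and we do not know whether Theorem~\ref{rates} holds within these classes. Third, we have not determined the exact condition for robust stability in $L^p$ when $p\notin\{2,\infty\}$.

\appendix
\section{Appendix: proof of Proposition~\ref{dual}}\label{s:app}

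Assume \eqref{cert}. Separating real and imaginary parts extends it to complex $\phi$, with adjoints in place of transposes. Apply it to the columns of $XZ(\theta)$ and sum. With $Y=\mathcal L_ZX$, we get
\[
\tr(Y^*P_0Y)\le\gamma^2\int\tr\big(Z^*X^*\,dP\,XZ\big)\le\gamma^2\tr(X^*P_0X).
\]
Hence $\rho(\mathcal L_Z)\le\gamma$ for all $m$ and $Z$.

Conversely, let $\gamma>\rho(\mathcal L_Z)$ for all $Z$ with $m=d$. We construct $P$ satisfying \eqref{cert}. Write $d\mu=A(\theta)\,d\nu$, with $\nu$ a nonzero finite positive measure and $A$ bounded and Borel. All the matrices below are real and of size $d\times d$.

Consider the pairs $(W,\Gamma)$, with $W\ge0$, $\tr W=1$, and $\Gamma$ a Borel matrix function, such that
\[
\begin{pmatrix}W&\Gamma(\theta)\\ \Gamma(\theta)^T&W\end{pmatrix}\ge0\qquad\nu\text{-a.e.}
\]
With $X=W^{1/2}$, this condition means that $\Gamma=XZX$ for a contraction-valued $Z$. One can take $Z=X^+\Gamma X^+$, where $X^+$ is the pseudoinverse. These pairs form a closed bounded convex subset of $\R^{d\times d}\times L^2(\nu)$, which is weakly compact. The matrices $\gamma W-\int A\Gamma\,d\nu$ therefore form a compact convex set. It does not contain $0$, since otherwise multiplication by $X^+$ on the right would give $\gamma X=\mathcal L_ZX$. So there are a matrix $H$ and $c>0$ with $\gamma\tr(HW)-\int\tr(HA\Gamma)\,d\nu\ge c$ for all such pairs. Set $B=HA$. Maximizing over $Z$ and using homogeneity, we obtain
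\begin{equation}\label{sep}
\int\norm{W^{1/2}BW^{1/2}}_{\tr}\,d\nu\le\gamma\tr(HW)-c\tr W\qquad\text{for all }W\ge0,
\end{equation}
where $\norm\cdot_{\tr}$ is the trace norm.

For a Borel function $R$ with positive definite values, such that $R$ and $R^{-1}$ are bounded, let $Y(R)=\int(R+BR^{-1}B^T)\,d\nu$. Given $W>0$ and $\eta>0$, put
\[
C=W^{1/2}BW^{1/2},\qquad S=(C^TC+\eta\I)^{1/2},\qquad R=W^{-1/2}SW^{-1/2}.
\]
Then $\tr(WY(R))=\int\tr(S+CS^{-1}C^T)\,d\nu\le2\int\tr S\,d\nu$. Letting $\eta\to0$ and using \eqref{sep},
\begin{equation}\label{inf}
\inf_R\tr(WY(R))\le\gamma\tr\big(W(H+H^T)\big)-2c\tr W.
\end{equation}
The left-hand side is nondecreasing in $W$ and the right-hand side is continuous, so \eqref{inf} holds for all $W\ge0$.

Since $R\mapsto R^{-1}$ is matrix convex, the symmetric matrices that dominate some $Y(R)$ form a convex set. Suppose that it does not contain $\gamma(H+H^T)$. Then some nonzero symmetric $W$ satisfies $\tr(WY)\ge\gamma\tr(W(H+H^T))$ for all $Y$ in the set. The set is stable under addition of positive semidefinite matrices, so $W\ge0$, and this contradicts \eqref{inf}. Thus $Y(R)\le\gamma(H+H^T)$ for some $R$.

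Let $dP=R\,d\nu$. For a bounded Borel $\phi$ and $v=\gamma^{-1}\int A\phi\,d\nu$, we have
\[
v^TY(R)v\le2\gamma\,v^THv=2\int v^TB\phi\,d\nu\le\int\big(v^TBR^{-1}B^Tv+\phi^TR\phi\big)\,d\nu.
\]
Cancelling the common term leaves $v^TP_0v\le\int\phi^TdP\,\phi$, which is \eqref{cert}.\qed

\end{document}
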